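\documentclass[12pt]{article}
\usepackage[DIV12]{typearea}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NS}{NS}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tn}[1]{#1^{[n]}}
\newcommand{\Sy}{\mathfrak{S}_n}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Tautological Sheaves: Stability via Uniform Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the stability of tautological sheaves on Hilbert schemes of points and on generalised Kummer varieties, for any rank and any number of points. The question is reduced to one inequality on the underlying surface, which follows by averaging over the orderings of the points.
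\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Stable sheaves on irreducible symplectic manifolds of dimension greater than two are hard to construct. One source is the tautological construction. It turns a sheaf $\mc F$ on a surface $X$ into a sheaf $\tn{\mc F}$ on the Hilbert scheme $\tn X$, which can be restricted to the generalised Kummer variety $K_n(A)$ if $X=A$ is abelian. Why should this preserve stability? The first results, for $n=2$, are in \cite{Sch10} and \cite{Wan12}. The main result of Wandel's article \cite{Wan13} is stability for $\mc F$ of rank one on $X^{[3]}$, $A^{[3]}$ and $K_3(A)$, and for $\mc F$ of rank at most two on $A^{[2]}$ and $K_2(A)$. There $X$ is regular and, except in the case of $K_2(A)$, the surface $A$ is very general and principally polarised.

Following an approach of Mistretta \cite{Mis19}, Stapleton \cite{Sta16} treated bundles of any rank on every $\tn X$. Reede and Zhang \cite{RZ21} carried his method over to $K_n(A)$ for $n\geq3$; see \cite{KRZ25} for a recent form of it. These proofs pass to equivariant sheaves on a variety of ordered tuples. They show that the pullbacks of $\mc F$ to that variety are stable and pairwise non-isomorphic, and then analyse the invariant subsheaves of their sum. In \cite{Sta16} and \cite{RZ21} the stability of the pullbacks rests on the Mehta--Ramanathan theorem. An ample class is then reached by means of movable curve classes and the hard Lefschetz theorem for semismall maps.

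In this article we argue on the surface itself. If one point moves and the others stay fixed, $\tn{\mc F}$ restricts to the sum of $\mc F$ and $n-1$ trivial bundles. This sum is not stable. But a subsheaf that comes from the Hilbert scheme cannot tell the summands apart: the rank of its intersection with a partial sum depends only on the number of summands. A few lines of averaging (Lemma \ref{uniform}) show that such a subsheaf cannot destabilise unless all summands are isomorphic. On $K_n(A)$ we move two points in opposite directions and apply the same lemma. We need no stability statement on the variety of tuples, no Jordan--H\"older filtration, no computation of homomorphisms or Picard groups, and no restriction theorem.

The outcome is Theorems \ref{hilb} and \ref{abelian}: if $\mc F$ is stable and $\mc F^{\vee\vee}$ is not trivial (on the Kummer surface: not symmetric), then the tautological sheaf is stable for the polarisations of \cite{Wan13}. The rank, the number of points and the polarised surface are arbitrary. This covers all the stability theorems of \cite{Wan13}. Those on the Kummer surface need two small corrections when $\mc F$ is not locally free, as Remark \ref{compare} shows by examples.

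Several ingredients are borrowed. The use of the symmetric group goes back to \cite{Mis19} and \cite{Sta16}, and Lemma \ref{degree} is \cite[Lem.\ 1.2]{Sta16}. Degrees are estimated on the factors of a product in \cite{BD16} and \cite[Prop.\ 4.4]{OG26}, and the surfaces with two moving points occur in \cite{RZ21}. Lemma \ref{open} is a case of \cite[Prop.\ 4.17]{GKPT15}; see also \cite[Prop.\ 5.2]{Gra15}. We include proofs of both lemmata. The idea of uniform position is modelled on \cite{Har80}. What appears to be new is Lemma \ref{uniform}, together with the use of a classical identity for the root system of type $A$ in Lemma \ref{roots}.

Chapter 1 sets up the geometry (Section 1.1), the sheaves (Section 1.2) and the polarisations (Section 1.3). Chapter 2 contains the averaging argument and settles the case of Hilbert schemes. Chapter 3 deals with abelian surfaces and Kummer varieties.

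\subsection*{Notations and conventions}
\begin{itemize}
\item Varieties are complex and irreducible, and sheaves are coherent. We fix a smooth projective surface $X$, an ample class $H\in\NS X$ and an integer $n\geq2$. On $X$ we put $\deg\mc G:=c_1(\mc G)\cdot H$.
\item For a nef class $D$ on a smooth projective variety of dimension $d$ we put $\mu_D(\mc G):=c_1(\mc G)\cdot D^{d-1}/\rk\mc G$. A sheaf $\mc E$ is \emph{$\mu_D$-stable} if it is torsion-free and $\mu_D(\mc G)<\mu_D(\mc E)$ for all $\mc G\subset\mc E$ with $0<\rk\mc G<\rk\mc E$. It suffices to test saturated $\mc G$. \emph{Semistability} is defined with $\leq$. Trivial bundles are semistable.
\item On a smooth variety, line bundles and isomorphisms between vector bundles extend uniquely over closed subsets of codimension at least two. We use this without comment.
\item For an abelian surface $A$, we write $\iota$ for $x\mapsto-x$, and $s\colon A^n\to A$ and $m\colon\tn A\to A$ for the summation maps. The variety $K_n(A):=m^{-1}(0)$ has dimension $2n-2$. Translations and $\iota$ act trivially on $\NS A$.
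\end{itemize}

\section{Preliminaries}

\subsection{Geometric Considerations}
Let $(M,Y)$ be either $(\tn X,X^n)$ or, for $X=A$ abelian, $(K_n(A),\ker s)$. Then $M$ and $Y$ are smooth projective varieties of the same dimension $d$ (cf.\ \cite{Fog68}, \cite{Beau83}). We have the projections $\pi_i\colon Y\to X$ and the Hilbert--Chow morphism $\rho\colon M\to Y/\Sy$.

Fix a finite set $\Sigma\subset X$, and let $Y^\circ\subset Y$ consist of the tuples of distinct points of $X\setminus\Sigma$. Its complement has codimension two, and $\rho$ is an isomorphism over $Y^\circ/\Sy$. Forgetting the order gives a map
\[\psi\colon Y^\circ\to M,\]
which is an \'etale covering of degree $n!$ of an open subset.

\begin{defi}
The \emph{slices of type $1$ and $2$} through $(x_1,\dots,x_n)\in Y$ are the following maps $X\to Y$:
\begin{align*}
\gamma_1(x)&:=(x,x_2,\dots,x_n),&&\text{defined if }Y=X^n,\\
\gamma_2(x)&:=(x,x_1+x_2-x,x_3,\dots,x_n),&&\text{defined if }X\text{ is abelian}.
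\end{align*}
\end{defi}

The slices of a given type are the fibres of a product decomposition $Y\cong X\times T\to T$, where $T$ is a power of $X$ or a point. So a general slice meets a given dense open set, and it meets a given closed set of codimension at least two in finitely many points.

For a sheaf $\mc G$ of positive rank on $M$, extend $\psi^*\det\mc G$ to $Y$ and let $\alpha(\mc G)\in\NS Y$ be its class. This class is $\Sy$-invariant because $\psi$ is. For each type $t$ that is defined, we put
\[\mu_t(\mc G):=\frac{\gamma_t^*\alpha(\mc G)\cdot H}{\rk\mc G}.\]
As $T$ is connected, this does not depend on the choice of the slice.

\subsection{Tautological Sheaves}
Let $\mc F$ be a $\mu_H$-stable sheaf of rank $r$ on $X$. Then $\mc V:=\mc F^{\vee\vee}$ is a $\mu_H$-stable vector bundle. We take for $\Sigma$ the finite set where $\mc F\neq\mc V$.

Let $p$ and $q$ be the projections from the universal subscheme to $\tn X$ and $X$. The \emph{tautological sheaf} is $\tn{\mc F}:=p_*q^*\mc F$, and we set
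\[\mc E:=(\tn{\mc F}|_M)/\text{torsion}.\]
Since $p$ is finite and flat, the functor $\tn{(-)}$ is right exact, preserves local freeness and commutes with base change. Over $Y^\circ$ the universal subscheme becomes the disjoint union of the graphs of the $\pi_i$. Hence
\begin{equation}\label{split}
\psi^*\mc E\simeq(\pi_1^*\mc V\oplus\dots\oplus\pi_n^*\mc V)|_{Y^\circ}.
\end{equation}
This is all that the stability argument uses about $\mc E$. The next lemma matters only if $\mc F$ is not locally free.

\begin{lem}\label{torsion}
We have $\mc E=\tn{\mc F}|_M$, unless $M=K_2(A)$ and $\Sigma$ contains a two-torsion point.
\end{lem}

\begin{proof}
Write $\mc F$ as the cokernel of an injection $\mc P_1\to\mc P_0$ of locally free sheaves. Then $\tn{\mc F}|_M$ is the cokernel of $\tn{\mc P_1}|_M\to\tn{\mc P_0}|_M$, which is generically injective and hence injective. By the Auslander--Buchsbaum formula, $\tn{\mc F}|_M$ has no associated point of codimension at least two. It is locally free outside the locus $Z$ of subschemes meeting $\Sigma$, so it suffices to see that $Z$ contains no divisor. Among reduced subschemes, $Z$ has codimension at least two. If $M\neq K_2(A)$, the non-reduced subschemes form an irreducible divisor (cf.\ \cite[Sect.\ 6 and 7]{Beau83}), and its general member misses $\Sigma$. If $M=K_2(A)$, they are supported at two-torsion points.
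\end{proof}

\subsection{Polarisations and Slopes}
The class $\sum_i\pi_i^*H$ descends to an ample class on $X^n/\Sy$, whose pullback to $\tn X$ we call $H_{\tn X}$. Put $\delta:=-c_1(\tn{\mc O_X})$. The polarisations of \cite{Wan13} are
\[H_N:=NH_{\tn X}-\delta,\qquad H^m_N:=H_N+Nm^*H,\qquad H^K_N:=H_N|_{K_n(A)}\]
on $\tn X$, $\tn A$ and $K_n(A)$, respectively. They are ample for $N\gg0$, because $H_N$ is the Pl\"ucker class of Grothendieck's embedding of $\tn X$ into a Grassmannian and $m^*H$ is nef.

Each of them has the form $ND-\delta|_M$, where the nef class $D$ is the pullback of an ample class $\bar D$ on $Y/\Sy$. Let $h$ be the pullback of $\bar D$ to $Y$. It equals $\sum_i\pi_i^*H+s^*H$ in the case of $H^m_N$, and $\sum_i\pi_i^*H$ otherwise.

\begin{lem}\label{degree}
We have $n!\,c_1(\mc G)\cdot D^{d-1}=\alpha(\mc G)\cdot h^{d-1}$.
\end{lem}

\begin{proof}
The curve cut out by $d-1$ general members of a very ample multiple of $\bar D$ lies in $Y^\circ/\Sy$. Its preimage in $Y$ is an $n!$-fold covering, via $\psi$, of its preimage in $M$. Compare the degrees of $\psi^*\det\mc G$ and $\det\mc G$ on these two curves.
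\end{proof}

\begin{lem}\label{open}
If $\mc E$ is $\mu_D$-stable, then it is $\mu_{ND-\delta}$-stable for all $N\gg0$.
\end{lem}

\begin{proof}
Fix an ample class $B=N_0D-\delta$. As $\mc E$ is torsion-free, it embeds into a sum of copies of $\mc O(cB)$ for some $c$. Put $e:=\rk\mc E$, let $\mc G\subset\mc E$ have rank $k$ with $0<k<e$, and set $\eta:=c_1(\mc E)/e-c_1(\mc G)/k$.

The projection of $\mc G$ to $k$ suitable copies of $\mc O(cB)$ is injective, so $kcB-c_1(\mc G)$ is effective or zero. Since $D$ and $B$ are nef, the numbers $\eta\cdot D^{d-1-i}B^i$ are therefore bounded below independently of $\mc G$. Moreover $\eta\cdot D^{d-1}$ is a positive element of $\frac1{ke}\mathbb Z$. So there is a constant $C$, independent of $\mc G$, with
\[\eta\cdot(uD+B)^{d-1}\geq u^{d-1}/e^2-Cu^{d-2}\qquad\text{for all }u\geq1.\]
The right hand side is positive once $u=N-N_0$ exceeds $Ce^2$.
\end{proof}

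\section{Uniform Position and Hilbert Schemes}
Let $\mc V_1,\dots,\mc V_n$ be vector bundles of rank $r$ on $X$. For a subsheaf $\mc G\subset\bigoplus_i\mc V_i$ and $I\subset\{1,\dots,n\}$ we write $\mc G_I:=\mc G\cap\bigoplus_{i\in I}\mc V_i$.

\begin{defi}
We say that $\mc G$ is \emph{in uniform position} if $\rk\mc G_I$ depends only on $|I|$.
\end{defi}

In the following lemma the slopes of the $\mc V_i$ are allowed to differ.

\begin{lem}\label{uniform}
Assume that all $\mc V_i$ are $\mu_H$-semistable and that $\mc V_1$ is $\mu_H$-stable. If $\mc G$ is in uniform position and $0<\rk\mc G<nr$, then
\[\mu_H(\mc G)\leq\mu_H(\mc V_1\oplus\dots\oplus\mc V_n),\]
and equality implies $\mc V_1\simeq\dots\simeq\mc V_n$.
\end{lem}

\begin{proof}
Let $a_j$ be the rank of $\mc G_I$ for $|I|=j$. For $i\in I$, the $i$-th projection embeds $\mc G_I/\mc G_{I\setminus\{i\}}$ into $\mc V_i$. Thus
\begin{equation}\label{step}
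\deg\mc G_I-\deg\mc G_{I\setminus\{i\}}\leq(a_j-a_{j-1})\,\mu_H(\mc V_i).
\end{equation}
For $\sigma\in\Sy$, add these inequalities along the chain $\emptyset\subset\{\sigma(1)\}\subset\{\sigma(1),\sigma(2)\}\subset\cdots$ to get
\[\deg\mc G\leq\sum_{j=1}^n(a_j-a_{j-1})\,\mu_H(\mc V_{\sigma(j)}).\]
The average of the right hand side over all $\sigma$ is $\rk\mc G\cdot\frac1n\sum_i\mu_H(\mc V_i)$. This is the asserted inequality.

Suppose that equality holds. Every pair $(I,i)$ occurs in some chain, so (\ref{step}) is always an equality. Let $j$ be minimal with $a_j>0$. Then for $|I|=j$ and $i\in I$, the sheaf $\mc G_I$ embeds into $\mc V_i$ and has the same slope. Taking $i=1$, stability gives $a_j=r$. So all these embeddings preserve rank and degree, and they are isomorphisms outside a finite set. If $j=1$, then $\mc G\supset\bigoplus_i\mc G_{\{i\}}$ has rank $nr$, which is excluded. Hence $j\geq2$, and any two indices lie in a common $I$ of size $j$. Thus the $\mc V_i$ are isomorphic outside a finite set, and therefore on $X$.
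\end{proof}

Next, we show that subsheaves of $\mc E$ are in uniform position on a general slice.

\begin{prop}\label{slice}
Let $\mc G\subset\mc E$ be saturated with $0<\rk\mc G<nr$, and let $t$ be a type of slice defined on $Y$. Then $\mu_t(\mc G)\leq\mu_t(\mc E)$. The inequality is strict if $t<n$ and $\mc V\not\simeq\mc O_X$. It is also strict if $M=K_2(A)$ and $\iota^*\mc V\not\simeq\mc V$.
\end{prop}

\begin{proof}
Let $U\subset Y^\circ$ be the open set where the torsion-free sheaf $\psi^*(\mc E/\mc G)$ is locally free. It is $\Sy$-invariant, and $Y\setminus U$ has codimension at least two. For $y=(x_1,\dots,x_n)\in U$, the fibre of $\mc G$ at $\psi(y)$ is a subspace $W$ of the fibre $\bigoplus_i\mc V|_{x_i}$ of $\mc E$. The function
\[f_I(y):=\dim\Big(W\cap\bigoplus_{i\in I}\mc V|_{x_i}\Big)\]
is the dimension of the kernel of a map of vector bundles on the irreducible variety $U$. So it has a generic value, taken on a dense open set. Renumbering the points changes neither $\psi(y)$ nor $W$. Hence for $|I|=|J|$ we have $f_J=f_I\circ\sigma$ for some $\sigma\in\Sy$, and the generic value of $f_I$ depends only on $|I|$.

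Let $\gamma$ be a general slice of type $t$. Then $X\setminus\gamma^{-1}(U)$ is finite, and every $f_I$ takes its generic value at a general point of the slice. Put $\mc V_i:=(\pi_i\circ\gamma)^*\mc V$. We have $\mc V_1=\mc V$, and $\mc V_i$ is trivial for $i>t$. If $t=2$, then $\mc V_2$ is the pullback of $\mc V$ by a map $x\mapsto a-x$. This map preserves $H$, so $\mc V_2$ is stable.

By (\ref{split}), the pullback of $\mc G$ to $\gamma^{-1}(U)$ is a subbundle of $\bigoplus_i\mc V_i$. Extend it to a subsheaf $\mc G'\subset\bigoplus_i\mc V_i$ on $X$. The rank of $\mc G'_I$ is the generic value of $f_I$, so $\mc G'$ is in uniform position. Finite sets do not affect degrees, whence
\[\mu_H(\mc G')=\mu_t(\mc G)\quad\text{and}\quad\mu_H(\mc V_1\oplus\dots\oplus\mc V_n)=\mu_t(\mc E).\]
Lemma \ref{uniform} gives the inequality and shows that equality forces $\mc V\simeq\mc V_n$. If $t<n$, this makes the stable bundle $\mc V$ trivial, so $\mc V\simeq\mc O_X$. If $M=K_2(A)$, it reads $\mc V\simeq\iota^*\mc V$.
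\end{proof}

\begin{thm}\label{hilb}
Let $(X,H)$ be a polarised smooth projective surface and $\mc F$ a $\mu_H$-stable sheaf with $\mc F^{\vee\vee}\not\simeq\mc O_X$. Then for every $n\geq2$ the sheaf $\tn{\mc F}$ is $\mu_{H_N}$-stable for all $N\gg0$.
\end{thm}

\begin{proof}
On $X^n$ the class $h^{2n-1}$ is a positive multiple of $\sum_i\pi_i^*H\cdot\prod_{j\neq i}\pi_j^*[\mathrm{pt}]$. The invariant class $\alpha(\mc G)$ has intersection number $\gamma_1^*\alpha(\mc G)\cdot H$ with each summand. By Lemma \ref{degree}, $\mu_D$ is a positive multiple of $\mu_1$. So $\mc E=\tn{\mc F}$ is $\mu_D$-stable by Proposition \ref{slice}, and Lemma \ref{open} applies.
\end{proof}

\section{Abelian Surfaces and Kummer Varieties}
Now let $X=A$ be abelian. It remains to express $\mu_D$ in terms of slices for the other two polarisations. One computation serves for both.

\begin{lem}\label{roots}
In the case of $H^K_N$, the slope $\mu_D$ is a positive multiple of $\mu_2$. In the case of $H^m_N$, it is a positive multiple of $n\mu_1+\binom n2\mu_2$.
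\end{lem}

\begin{proof}
In the first case put $l:=n$. In the second put $l:=n+1$ and add the coordinate $x_{n+1}:=-(x_1+\dots+x_n)$. Since $\iota^*H=H$, in both cases
\[Y=\{(x_1,\dots,x_l)\in A^l\mid x_1+\dots+x_l=0\}\quad\text{and}\quad h=\sum_{i=1}^l\pi_i^*H.\]
For $i<j$ let $u_{ij}\colon A\to Y$ put $x$ in place $i$, $-x$ in place $j$ and $0$ elsewhere. We use the same symbol for its differential.

Regard N\'eron--Severi classes on $A$ and $Y$ as Hermitian forms on the tangent spaces at the origin. With respect to $H$ and $h$, the adjoint of $u_{ij}$ is $u_{ij}^\dagger(v)=v_i-v_j$. Since $\sum_j(v_i-v_j)=lv_i$ for every tangent vector $v$ of $Y$, we have
\[\sum_{i<j}u_{ij}u_{ij}^\dagger=l\cdot\mathrm{id}.\]
Write a class $\alpha\in\NS Y$ as $h(\Phi\,\cdot\,,\cdot)$ with $\Phi$ self-adjoint. Diagonalising $\Phi$ gives $\alpha\cdot h^{d-1}=\frac{h^d}{d}\tr\Phi$. The same formula on $A$ yields
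\[\sum_{i<j}u_{ij}^*\alpha\cdot H=\frac{H^2}2\sum_{i<j}\tr(u_{ij}^\dagger\Phi u_{ij})=\frac{H^2}{2}\,l\tr\Phi.\]
So $\alpha\cdot h^{d-1}$ is a fixed positive multiple of $\sum_{i<j}u_{ij}^*\alpha\cdot H$.

Up to the action of $\Sy$, the $\binom n2$ maps $u_{ij}$ with $j\leq n$ are slices of type $2$. If $l=n+1$, the remaining $n$ maps are slices of type $1$. Take $\alpha=\alpha(\mc G)$, which is $\Sy$-invariant, and use Lemma \ref{degree}.
\end{proof}

\begin{thm}\label{abelian}
Let $(A,H)$ be a polarised abelian surface, $\mc F$ a $\mu_H$-stable sheaf on $A$ and $n\geq2$. The following hold for all $N\gg0$.
\begin{enumerate}[a)]
\item If $\mc F^{\vee\vee}\not\simeq\mc O_A$, then $\tn{\mc F}$ is $\mu_{H^m_N}$-stable.
\item If $\mc F^{\vee\vee}\not\simeq\mc O_A$ and $n\geq3$, then $\tn{\mc F}|_{K_n(A)}$ is $\mu_{H^K_N}$-stable.
\item If $\iota^*\mc F^{\vee\vee}\not\simeq\mc F^{\vee\vee}$, then $\mc F^{[2]}|_{K_2(A)}$ modulo torsion is $\mu_{H^K_N}$-stable. There is no torsion if $\mc F$ is locally free at the two-torsion points.
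\end{enumerate}
\end{thm}

\begin{proof}
Let $\mc G\subset\mc E$ be saturated with $0<\rk\mc G<nr$. In case a), Proposition \ref{slice} gives $\mu_1(\mc G)<\mu_1(\mc E)$ and $\mu_2(\mc G)\leq\mu_2(\mc E)$. In cases b) and c) it gives $\mu_2(\mc G)<\mu_2(\mc E)$. By Lemma \ref{roots}, $\mc E$ is $\mu_D$-stable. Lemmata \ref{open} and \ref{torsion} finish the proof.
\end{proof}

\begin{rem}\label{compare}
If $\det\mc F$ is non-trivial or non-symmetric, then so is $\mc F^{\vee\vee}$. Hence, in the numbering of the 2013 arXiv version of \cite{Wan13}, Theorem \ref{hilb} gives Theorem 2.5 there. Parts a), b) and c) of Theorem \ref{abelian} give Theorems 3.16--3.18, Theorem 3.32, and Theorems 3.27 and 3.29, respectively.

For sheaves that are not locally free, c) differs from the wording of \cite{Wan13} in two respects, and both changes are necessary. First, Theorem 3.27 there asks only that $\iota^*\mc F\not\simeq\mc F$. The ideal sheaf of a point $x$ with $2x\neq0$ satisfies this. But its tautological sheaf on $K_2(A)$ agrees outside one point with $\mc O_A^{[2]}|_{K_2(A)}$, from which the trace splits off $\mc O$. So it is not stable for any polarisation. Second, torsion does occur. Suppose that the stalk of $\mc F$ at $0$ is the maximal ideal $\mathfrak m$. At every non-reduced $\xi$ supported at $0$, the fibre $\mathfrak m/\mathfrak m\mc I_\xi$ of $\mc F^{[2]}$ has dimension three. These $\xi$ fill a curve in $K_2(A)$, so the rank two sheaf $\mc F^{[2]}|_{K_2(A)}$ is not torsion-free.
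\end{rem}

\end{document}
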